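\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\om{\omega}
\def\Om{\Omega}
\def\ep{\epsilon}
\def\p{\partial}
\def\ol{\overline}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\EU{\mathcal{E}^{\{\omega\}}}
\def\AS{\mathcal{AC}^\infty}
\def\AN{\mathcal{AC}^\omega}
\def\AU{\mathcal{AE}^{\{\omega\}}}

\title{Sharp conditions for spaces of arc-smooth maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
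A function on a closed set is arc-smooth if it is smooth along every smooth curve in the set. Rainer identified the spaces of such functions, and their real analytic and ultradifferentiable relatives, on simple fat subanalytic sets. In the ultradifferentiable case he assumed that the weight is robust. We determine how far these hypotheses are needed. Robustness is necessary on every closed fat set other than $\R^d$. Subanalyticity can be replaced by polynomial cuspidality together with a connectivity condition, which is necessary in the smooth case. Simplicity can be replaced by connectedness through polynomial arcs, and for semianalytic sets this characterizes the smooth identity. For weights that are not robust we find the optimal loss of regularity and describe the arc-ultradifferentiable functions on H\"older sets. The bornological isomorphisms and exponential laws extend to the new sets.
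\end{abstract}

\maketitle

\section{Introduction}

By Boman's theorem \cite{Bo}, smoothness of a function on an open subset of $\R^d$ can be tested along smooth curves. There are companions for real analytic functions \cite{BS} and for non-quasianalytic ultradifferentiable classes \cite{KMR}. On a closed set $X\subseteq\R^d$ the corresponding statements are the identities
\begin{align}
\AS(X)&=\cC^\infty(X),\label{e:S}\\
\AN(X)&=\cC^\om(X),\label{e:A}\\
\AU(X)&=\EU(X).\label{e:U}
\end{align}
On the left are the functions that preserve the respective classes of curves in $X$. On the right are the functions of that class up to the boundary; see Section~\ref{ssec:spaces}. We consider \emph{fat} sets, $X=\ol{X^\circ}$, and non-quasianalytic weight functions $\om$.

Call $X$ \emph{simple} if its points have arbitrarily small neighborhoods that meet $X^\circ$ in a connected set. Rainer proved \eqref{e:S} and \eqref{e:A} for H\"older sets and for simple fat subanalytic sets \cite{R19}. He extended \eqref{e:S} to simple fat sets that are definable in a polynomially bounded o-minimal structure and admit smooth rectilinearization \cite{R25}. In \cite{R26} he proved \eqref{e:U} for Lipschitz sets and for simple fat subanalytic sets, provided that $\om$ is \emph{robust}, that is, $\om(t^2)=O(\om(t))$. There he also showed that on the latter sets all three identities are bornological isomorphisms and lead to exponential laws. We examine the hypotheses of this theorem in turn.

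We begin with the weight. For \emph{every} closed fat set $X\ne\R^d$, the identity \eqref{e:U} forces $\om$ to be robust (Theorem~\ref{t:nec}). Thus, for all H\"older sets and all simple fat closed subanalytic sets $X\ne\R^d$,
\begin{equation}\label{e:iff}
\AU(X)=\EU(X)\quad\Longleftrightarrow\quad\om\text{ is robust}.
\end{equation}
In particular, \eqref{e:U} fails for every Gevrey class on every such set. This supplies the counterexample whose absence is noted after \cite[Theorem 1.19]{R19}.

Next, no subanalyticity or definability is needed. Suppose that $X$ is locally uniformly polynomially cuspidal (UPC) and \emph{arc-simple}. The latter condition weakens simplicity by allowing the local components of $X^\circ$ to be linked by polynomial arcs through the boundary. Then \eqref{e:A} always holds (Theorem~\ref{t:an}), and
\[
\AS(X)=\cC^\infty(X)\quad\Longleftrightarrow\quad X\text{ is polynomially locally connected}
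\]
(Theorem~\ref{t:sm}); the terms are explained in Definition~\ref{d:sets}. If this condition holds and $X\ne\R^d$, then so does \eqref{e:iff} (Corollary~\ref{c:iff}). The closest earlier result on general UPC sets is \cite[Theorem 1.1]{R24}, which gives real analyticity on simple UPC sets for functions already known to have a smooth extension. Cuspidality cannot be replaced by definability in a polynomially bounded structure (Example~\ref{ex:irr}). So the rectilinearization hypothesis of \cite{R25} cannot simply be dropped, a point left open there.

Simplicity is not necessary either. Theorem~\ref{t:sub} gives a necessary and sufficient condition for \eqref{e:S}, and one for \eqref{e:U}, on arbitrary closed fat subanalytic sets. For closed fat semianalytic sets $X\ne\R^d$ the conditions are geometric:
\begin{align*}
\AS(X)=\cC^\infty(X)&\quad\Longleftrightarrow\quad X\text{ is arc-simple},\\
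\AU(X)=\EU(X)&\quad\Longleftrightarrow\quad X\text{ is arc-simple and $\om$ is robust}.
\end{align*}

If $\om$ is not robust, regularity is lost at the boundary, and we determine how much (Theorems~\ref{t:loss} and~\ref{t:opt}). For the Gevrey classes $\mathcal G^s$, $s>1$, and sets with $\alpha$-H\"older boundary the result is
\[
\mathcal{AG}^s(X)\subseteq\mathcal G^{1+2(s-1)/\alpha}(X),
\]
and the index is optimal for all $s>1$ and $0<\alpha\le1$. The inclusion was known for $\alpha=1$ \cite[Theorem 1.19]{R19}. On H\"older sets we also characterize $\AU(X)$, for all concave weights, by polynomial curves of degree at most $\lceil2/\alpha\rceil$ (Theorem~\ref{t:hol}).

Finally, the bornological isomorphisms of \cite{R26} and the exponential laws
\[
\cS(X_1,\cS(X_2,E))\cong\cS(X_1\times X_2,E),\qquad\cS\in\{\cC^\infty,\cC^\om,\EU\},
\]
hold for robust $\om$ on all locally UPC sets that are arc-simple and polynomially locally connected (Theorem~\ref{t:exp}).

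Two questions remain open. We do not characterize \eqref{e:S} among all closed fat sets, and we prove no converse to Theorem~\ref{t:an}.

The proof of \eqref{e:U} in \cite{R26} uses rectilinearization and a composite function theorem from \cite{BBC}. We use neither. Instead we differentiate polynomial plots in complex directions, and we control the behavior at the boundary by a covering argument of the kind used for quantitative Sard theorems \cite{YC}. The gluing of curves goes back to \cite{Bo}, and plots built from UPC curves appear in \cite{R19,R24,R25}. Bridges between semialgebraic sets were used by Fernando and Ueno \cite{FU}. Arc-simplicity is a variant of local connectedness by analytic paths, as studied in \cite{CF}.

Section~\ref{sec:pre} contains the definitions and a uniform boundedness statement for polynomial curves. Sections~\ref{sec:sm}, \ref{sec:an} and~\ref{sec:ultra} treat the smooth, real analytic and ultradifferentiable cases. Section~\ref{sec:sub} deals with subanalytic sets and Section~\ref{sec:exp} with the exponential laws.

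\subsection{Notation}
Open and closed balls are $B(a,r)$ and $\ol B(a,r)$. We write $T^n_zg$ for the Taylor polynomial of order $n$ of $g$ at $z$, and $d_v^k$ for the $k$-th derivative in direction $v$. A function is \emph{flat} at a point if its Taylor series there is zero. A family of polynomial maps is \emph{bounded} if its degrees and coefficients are bounded. The constant $C$ may change from line to line.

\section{Preliminaries}\label{sec:pre}

\subsection{Weight functions}
A \emph{weight function} is a continuous increasing $\om:[0,\infty)\to[0,\infty)$, vanishing on $[0,1]$, such that $\om(2t)=O(\om(t))$, $\log t=o(\om(t))$, and $\om\circ\exp$ is convex. \emph{Throughout, $\om$ is non-quasianalytic}: $\int_1^\infty\om(t)t^{-2}\,dt<\infty$. Hence $\om(t)=o(t)$. As in \cite[Section 5.1]{R26}, put
\[
W^{[\xi]}_k:=\sup_{t\ge1}t^ke^{-\om(t)/\xi},\qquad w^{[\xi]}_k:=W^{[\xi]}_k/k!,\qquad\xi>0.
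\]
The sequence $W^{[\xi]}$ is log-convex, starts with $1$, and increases with $k$ and $\xi$. For all $\xi,\rho>0$ there are $C,\xi'$ such that
\begin{equation}\label{e:W}
W^{[\xi]}_{j+k}\le W^{[2\xi]}_jW^{[2\xi]}_k,\qquad\rho^kW^{[\xi]}_k\le CW^{[\xi']}_k,\qquad k!\le CW^{[\xi]}_k .
\end{equation}
The first two inequalities also hold for $w$. Convex duality gives
\begin{equation}\label{e:dual}
\inf_{k\in\N}W^{[\xi]}_kt^{-k}\le te^{-\om(t)/\xi},\qquad t\ge1.
\end{equation}
If $\om$ is robust, then for all $a\in\N$ and $\xi>0$ there are $C,\xi'$ with
\begin{equation}\label{e:rob}
W^{[\xi]}_{ak}\le CW^{[\xi']}_k .
\end{equation}
By \cite{BMT} there are cutoff functions $\chi$, with arbitrarily small support, such that
\begin{equation}\label{e:cut}
\sup_k\rho^k\|\chi^{(k)}\|_\infty/W^{[1]}_k<\infty\quad\text{for every }\rho>0.
\end{equation}
Property \eqref{e:cut} is preserved by sums and products.

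We call $\om$ \emph{almost concave} if $\om(\lambda t)\le C\lambda(\om(t)+1)$ for all $\lambda,t\ge1$. This holds if $\om$ is equivalent to a concave weight. In particular it holds for robust weights \cite[Lemma 5.4]{R26} and for the Gevrey weights $(t^{1/s}-1)_+$.

A family of complex formal power series $\sum G_\beta y^\beta$ is \emph{$\om$-bounded} if $|G_\beta|\le Cw^{[\xi]}_{|\beta|}$ with uniform $C$ and $\xi$. We need the standard composition estimate in formal form.

\begin{lemma}\label{l:comp}
Let $\om$ be almost concave. If $G\in\C[[y_1,\dots,y_p]]$ and $\gamma_1,\dots,\gamma_p\in t\C[[t]]$ range over $\om$-bounded families, then so does $G(\gamma_1,\dots,\gamma_p)$.
\end{lemma}

\begin{proof}
Let $t_i\ge1$ and $T=t_1+\dots+t_j$. Summing $t_i\om(T)/T\le C(\om(t_i)+1)$ over $i$ gives $\om(T)\le C\sum_i(\om(t_i)+1)$. By the multinomial theorem,
\[
w^{[\xi]}_{a_1}\cdots w^{[\xi]}_{a_j}\le e^{j/\xi}w^{[C\xi]}_{a_1+\dots+a_j}\qquad(a_i\ge0).
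\]
Since $w^{[\xi]}_a\le w_1^{[2\xi]}w_{a-1}^{[2\xi]}$, it follows that $w^{[\xi]}_jw^{[\xi]}_{a_1}\cdots w^{[\xi]}_{a_j}\le C_1^{k+1}w_k^{[2C\xi]}$ whenever the $a_i\ge1$ have sum $k$. The coefficient of $t^k$ in the composite is a sum of at most $(2p)^k$ terms, each bounded by $C^{k+1}$ times such a product. Now use \eqref{e:W}.
\end{proof}

\subsection{Cuspidal sets}

\begin{definition}\label{d:sets}
Let $X\subseteq\R^d$ be closed and nonempty.
\begin{enumerate}
\item $X$ is \emph{locally UPC} if for each compact $K\subseteq X$ there are real numbers $m\ge1$, $M>0$ and a bounded family $(h_x)_{x\in K}$ of polynomial curves with
\[
h_x(0)=x,\qquad\ol B(h_x(t),Mt^m)\subseteq X\quad(0\le t\le1).
\]
We call $m$ a \emph{UPC exponent} on $K$. Such a set $X$ is fat.
\item $X$ is \emph{polynomially locally connected} if for each compact $K\subseteq X$ there are $\theta,\delta>0$ such that any $x,y\in K$ with $0<|x-y|<\delta$ lie in a connected subset of $X\cap B(y,|x-y|^\theta)$.
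\item A \emph{bridge} is a polynomial curve $\gamma$ such that $\ol B(\gamma(t),\ep|t|^n)\subseteq X$ for some $\ep>0$, some $n\in\N$ and all small $|t|$. A \emph{bridged path} is a continuous path that lies in $X^\circ$ except at finitely many interior parameters $t_i$, near each of which it has the form $\gamma_i(t-t_i)$ with a bridge $\gamma_i$.
\item $X$ is \emph{arc-simple} if for all $a\in X$ and $r>0$ there is $\delta>0$ such that any two points of $X^\circ\cap B(a,\delta)$ are joined by a bridged path in $B(a,r)$.
\end{enumerate}
\end{definition}

Simple sets are arc-simple. The set $\{xy\ge0\}\subseteq\R^2$ is arc-simple but not simple.

An \emph{$\alpha$-set}, $0<\alpha\le1$, is a closed set that near each boundary point is the epigraph of an $\alpha$-H\"older function in suitable orthogonal coordinates. These are the \emph{H\"older sets}. Each point of an $\alpha$-set has a neighborhood $V$, a unit vector $e$ and constants $M,s_0>0$ with
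\begin{equation}\label{e:cusp}
\ol B(x+se,Ms^{1/\alpha})\subseteq X\qquad(x\in X\cap V,\ 0\le s\le s_0).
\end{equation}
So $\alpha$-sets are locally UPC with exponent $1/\alpha$. They are simple and polynomially locally connected \cite[Propositions 3.8 and 3.9]{R19}.

Closed fat subanalytic sets are locally UPC, since bounded open subanalytic sets are UPC \cite{PP}. They are polynomially locally connected, since any two points $x,y$ of a compact connected subanalytic set are joined in it by a path of length at most $C|x-y|^\theta$ \cite[Theorem 6.10]{BM}.

\begin{lemma}\label{l:prod}
Each of the properties \textup{(1), (2), (4)} passes from $X_1$ and $X_2$ to $X_1\times X_2$.
\end{lemma}

\begin{proof}
For (1) take the curves $(h_{x_1},h_{x_2})$. For (2) take products of connected sets and decrease $\theta$. For (4) move in one factor at a time: if $\gamma$ is a bridge in $X_1$ and $y\in X_2^\circ$, then $(\gamma,y)$ is a bridge.
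\end{proof}

\subsection{The function spaces}\label{ssec:spaces}
Let $X$ be closed and fat. The space $\cC^\infty(X)$ consists of the restrictions of smooth functions on $\R^d$, and $\cC^\om(X)$ of the restrictions of real analytic functions on neighborhoods of $X$. The space $\EU(X)$ consists of those $f\in\cC^\infty(X)$ such that for each compact $K\subseteq X$ there are $C,\xi$ with $|\p^\beta f|\le CW^{[\xi]}_{|\beta|}$ on $K$ for all $\beta$. Equivalently, the Taylor series of $f$ at the points of $K$ form an $\om$-bounded family. A subset of $\EU(X)$ is \emph{bounded} if $C$ and $\xi$ can be chosen uniformly on it. For subanalytic $X$ this is the bornology used in \cite{R26}.

A function $f:X\to\R$ lies in $\AS(X)$, respectively $\AU(X)$, if $f\circ c$ is of class $\cC^\infty$, respectively $\EU$, for all curves $c:\R\to X$ of that class. It lies in $\AN(X)$ if it is in $\AS(X)$ and is real analytic along real analytic curves in $X$. These three spaces carry the initial structures with respect to the maps $f\mapsto f\circ c$. The inclusions $\supseteq$ in \eqref{e:S} and \eqref{e:A} are clear. In \eqref{e:U} this inclusion holds, and is bounded, if $\om$ is almost concave, by Lemma~\ref{l:comp}.

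We use the known results on open sets in the following form. \emph{Let $\Psi$ be a polynomial map sending an open set $U\subseteq\R^p$ into $X$. If $f\in\AS(X)$ or $f\in\AU(X)$, then $f\circ\Psi$ is smooth on $U$. If $f\in\AN(X)$, it is real analytic on $U$.} This follows from \cite{Bo}, from \cite[Lemma 5.10]{R26} applied to closed balls in $U$, and from \cite{BS}. In particular $f$ is smooth on $X^\circ$. If $X$ is locally UPC, then taking $\Psi(t)=h_x(t^2)$ gives
\begin{equation}\label{e:lim}
f(x)=\lim_{t\downarrow0}f(h_x(t)).
\end{equation}

We also record an elementary fact, proved by induction on $k$.

\begin{lemma}\label{l:flat}
Let $Z\subseteq\R$ be closed, and let $u$ vanish on $Z$ and be smooth off $Z$. Suppose that $u^{(k)}(t)=O(|t-t_0|^2)$ as $Z\not\ni t\to t_0$, for all $k$ and all $t_0\in Z$. Then $u$ is smooth, and flat on $Z$.
\end{lemma}

\subsection{Uniform boundedness along polynomial curves}

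\begin{proposition}\label{p:unif}
Let $X$ be locally UPC and let $\cQ$ be a bounded family of polynomial curves $[-1,1]\to X$. Put $B_k(f):=\sup_{q\in\cQ}|(f\circ q)^{(k)}(0)|$.
\begin{enumerate}
\item If $f\in\AS(X)$, then $B_k(f)<\infty$ for all $k$.
\item If $\cF\subseteq\AU(X)$ is bounded, there are $C,\xi$ with $B_k(f)\le CW^{[\xi]}_k$ for all $k$ and all $f\in\cF$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1) fix any weight $\om$. Let $D\ge1$ bound the degrees of the curves in $\cQ$ and of the UPC curves on the closure of $\{q(0):q\in\cQ\}$.

We first describe how to glue arcs. Take $\chi$ as in \eqref{e:cut}, with $0\le\chi\le1$, equal to $1$ near $0$, and supported in $[-\frac12,\frac12]$. Put $\sigma(t):=\chi(t)t+(1-\chi(t))\operatorname{sgn}t$. The numbers
\[
A_j:=\sup\big\{2^{jk}\|(\sigma^i)^{(k)}\|_\infty/W^{[1]}_k:k\in\N,\ 0\le i\le D\big\}
\]
are finite. Set $\ep_j:=1/(jA_j)$ and $t_j:=-3\cdot2^{-j}$. Suppose that $a\in X$, and that $p_j:[-1,1]\to X\cap\ol B(a,\ep_j)$, $j\ge1$, are polynomial arcs of degree at most $D$ with $p_j(1)=p_{j+1}(-1)$. Define
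\[
c(t):=p_j\big(\sigma(2^j(t-t_j))\big)\quad\text{for }|t-t_j|\le2^{-j},
\]
and let $c=p_1(-1)$ on $(-\infty,-2]$ and $c=a$ on $[0,\infty)$. On the $j$-th interval $|(c-a)^{(k)}|\le C_DW_k^{[1]}/j$. Hence $c$ is an $\EU$ curve in $X$, and $c(t_j+t)=p_j(2^jt)$ for small $t$.

If (2) fails, then by \eqref{e:W} there are $f_n\in\cF$, $q_n\in\cQ$ and $k_n$ with
\begin{equation}\label{e:bad}
|(f_n\circ q_n)^{(k_n)}(0)|>n^{k_n+1}W^{[n]}_{k_n}.
\end{equation}
If (1) fails, the same holds with $f_n=f$ and constant $k_n=k$. Let $h_n$ be the UPC curve at $q_n(0)$. Along a subsequence, $h_n$ converges to a polynomial curve $h$ with $h([0,1])\subseteq X$. Put $a:=h(0)$.

For $s,\lambda\in(0,1]$ consider the following loop of nine polynomial arcs. Go from $a$ along $h$ to $h(s)$, along a segment to $h_n(s)$, and back along $h_n$ to $q_n(0)$. Follow $q_n$ to $q_n(-\lambda)$, then to $q_n(\lambda)$, then to $q_n(0)$. Return to $a$ by the first three arcs. For large $n$ the segment lies in $\ol B(h_n(s),Ms^m)\subseteq X$. Given $\ep>0$, the loop lies in $X\cap\ol B(a,\ep)$ if $s$ and $\lambda$ are small and $n$ is then chosen large.

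Choose such a loop, affinely parametrized, as $p_{9i-8},\dots,p_{9i}$ for each $i$, with $n=n_i\ge\max\{i,1/\lambda\}$. Its fifth arc is $q_n(\lambda t)$. By \eqref{e:bad}, the glued curve satisfies
\[
|(f_n\circ c)^{(k_n)}(t_{9i-4})|>nW^{[n]}_{k_n}\qquad(n=n_i).
\]
In case (2) this contradicts the boundedness of $\{f\circ c:f\in\cF\}$ in $\EU(\R)$. In case (1) it contradicts the boundedness of $(f\circ c)^{(k)}$ on $[-2,0]$.
\end{proof}

Suppose that $\Psi$ ranges over a bounded family of polynomial maps sending a fixed ball $\ol B(0,r)\subseteq\R^p$ into $X$. Let $\cQ$ consist of the curves $t\mapsto\Psi(tu)$, $|u|\le r$. By polarization,
\begin{equation}\label{e:pol}
|\p^\beta(f\circ\Psi)(0)|\le C^{|\beta|}B_{|\beta|}(f),
\end{equation}
where $C$ depends only on $r$.

\section{Smooth maps}\label{sec:sm}

In Sections~\ref{ssec:der} and~\ref{ssec:bd}, $X$ is locally UPC and $f$ belongs to $\AS(X)$ or to $\AU(X)$.

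\subsection{Bounds for the derivatives}\label{ssec:der}

\begin{proposition}\label{p:der}
Let $m$ be a UPC exponent on the compact set $K\subseteq X$. There are a bounded family $\cQ$ of polynomial curves $[-1,1]\to X$ and a constant $C$, both independent of $f$, such that for $x\in K\cap X^\circ$ and $|\beta|=k$,
\[
|\p^\beta f(x)|\le C^{k+1}\max_{0\le i\le l}\frac{B_{k+i}(f)}{i!},\qquad l:=\lceil(2m-1)k\rceil+1.
\]
In particular, each derivative of $f$ is bounded on bounded subsets of $X^\circ$.
\end{proposition}

\begin{proof}
Let $h=h_x$, $|v|\le1$ and $H(s):=d_v^kf(h(s))$. Since $h([0,1])\subseteq X^\circ$, the function $H$ is smooth on $[0,1]$. For $0<s\le\frac12$ and $(\eta,\zeta)\in\C^2=\R^4$ put
\[
\tau:=s+\sqrt s\operatorname{Re}\eta+|\eta|^2+|\zeta|^2,\qquad
\Psi(\eta,\zeta):=h(\tau)+\mu s^{m-1/2}(\operatorname{Re}\zeta)v,
\]
where $\mu:=2^{-m}M$. If $|\eta|,|\zeta|\le\frac14$, then $s/2+|\zeta|^2\le\tau\le1$. Hence $\mu s^{m-1/2}|\zeta|\le M\tau^m$, and $\Psi(\eta,\zeta)\in X$. As $x,s,v$ vary, the maps $\Psi$ form a bounded family.

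The Wirtinger derivatives $\p_\eta^i\p_\zeta^k$ at $0$ are read off from the Taylor series by setting $\ol\eta=\ol\zeta=0$. This gives
\[
\p_\eta^i\p_\zeta^k(f\circ\Psi)(0)=\big(\tfrac12\sqrt s\big)^i\big(\tfrac12\mu s^{m-1/2}\big)^kH^{(i)}(s).
\]
By \eqref{e:pol},
\[
|H^{(i)}(s)|\le C^{k+i}s^{-i/2-(m-1/2)k}B_{k+i}(f).
\]
Insert this into Taylor's formula
\[
H(0)=\sum_{i<l}\frac{(-1/2)^i}{i!}H^{(i)}(\tfrac12)+\frac{(-1)^l}{(l-1)!}\int_0^{1/2}s^{l-1}H^{(l)}(s)\,ds.
\]
The resulting exponent of $s$ in the integral is $l/2-1-(m-\frac12)k\ge-\frac12$. As $l=O(k+1)$, we obtain the stated bound for $H(0)=d_v^kf(x)$. Polarization gives it for $\p^\beta f(x)$. The last assertion follows from Proposition~\ref{p:unif}.
\end{proof}

\begin{lemma}\label{l:bridge}
If $\gamma$ is a bridge, then $t\mapsto\p^\beta f(\gamma(t))$, defined for small $t\ne0$, extends smoothly to $t=0$.
\end{lemma}

\begin{proof}
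The function $F(t,y):=f(\gamma(t)+t^ny)$ is smooth near $0\in\R\times\R^d$, and
\begin{equation}\label{e:bridge}
\p_y^\beta F(t,0)=t^{n|\beta|}\p^\beta f(\gamma(t))\qquad(t\ne0).
\end{equation}
By Proposition~\ref{p:der} the left side is $O(|t|^{n|\beta|})$. So it is smoothly divisible by $t^{n|\beta|}$.
\end{proof}

\subsection{Extension to the boundary}\label{ssec:bd}
The next lemma takes the place of the cell decompositions used in \cite{R19}.

\begin{lemma}\label{l:sard}
Let $K\subseteq X$ be compact and $g=\p^\beta f$. There are $A>0$ and constants $C_n$ with the following property. For $y\in K$, $n\in\N$ and $0<r\le1$, put $G(z):=(T^n_zg)(y)$. Then the closure of $G(X^\circ\cap B(y,r))$ has Lebesgue measure at most $C_nr^{n+1-A}$.
\end{lemma}

\begin{proof}
Take UPC curves $h_z$, of degree at most $D$, on the compact set $\{z\in X:\operatorname{dist}(z,K)\le1\}$. They form a bounded subset of a space of dimension $d(D+1)$. Put $A:=md(D+1)$. We can divide $X^\circ\cap B(y,r)$ into at most $Cr^{-A}$ classes such that $\sup_{[0,1]}|h_z-h_{z'}|<Mr^m$ for $z,z'$ in the same class.

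Two such points are joined in $X^\circ$ by $h_z|_{[0,r]}$, the segment from $h_z(r)$ to $h_{z'}(r)$, and the reverse of $h_{z'}|_{[0,r]}$. This path has length at most $Cr$. Differentiating $G$ gives a telescoping sum:
\[
\p_iG(z)=\sum_{|\kappa|=n}\p^{\kappa+e_i}g(z)\frac{(y-z)^\kappa}{\kappa!}.
\]
So $|\nabla G|\le C_nr^n$ along the path, by Proposition~\ref{p:der}. Hence $G$ maps each class into a closed interval of length at most $C_nr^{n+1}$.
\end{proof}

\begin{proposition}\label{p:ext}
\begin{enumerate}
\item If $X$ is arc-simple, all derivatives of $f|_{X^\circ}$ extend continuously to $X$.
\item If they extend continuously to $X$ and $X$ is polynomially locally connected, then $f\in\cC^\infty(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g=\p^\beta f$ and let $G$ be as in Lemma~\ref{l:sard}.

(1) Fix $y\in X$ and $n\ge A$. Given $r\le1$, choose $\delta\le r$ as in Definition~\ref{d:sets}(4). Let $z,z'\in X^\circ\cap B(y,\delta)$, and join them by a bridged path in $B(y,r)$. By Lemma~\ref{l:bridge}, $G$ extends continuously along this path, with values in the closure of $G(X^\circ\cap B(y,r))$. This closure therefore contains the interval between $G(z)$ and $G(z')$, and so $|G(z)-G(z')|\le C_nr$. Since $G(z)=g(z)+O(|z-y|)$, the function $g$ has a limit at $y$.

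(2) By \eqref{e:lim}, the continuous extension of $f|_{X^\circ}$ is $f$. Also $G$ is now continuous on $X$. Let $x\ne y$ be nearby points of a compact set $K$, and put $r=|x-y|^\theta$. Both points lie in a connected set $S\subseteq X\cap B(y,r)$. As $X$ is fat, the interval $G(S)$ lies in the closure of $G(X^\circ\cap B(y,r))$. Hence
\[
|g(y)-(T_x^ng)(y)|=|G(y)-G(x)|\le C_n|x-y|^{\theta(n+1-A)}.
\]
Given $p$, choose $n\ge p$ with $\theta(n+1-A)\ge p+1$. Then $g(y)-(T_x^pg)(y)=O(|x-y|^{p+1})$ uniformly on $K$. This holds for all $\beta$ and $p$, so Whitney's extension theorem \cite{Wh} applies.
\end{proof}

\subsection{The spaces $\AS(X)$ and $\cC^\infty(X)$}

\begin{theorem}\label{t:sm}
Let $X$ be locally UPC and arc-simple. Then $\AS(X)=\cC^\infty(X)$ if and only if $X$ is polynomially locally connected. The condition is necessary for every closed set $X$.
\end{theorem}

\begin{proof}
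Sufficiency is Proposition~\ref{p:ext}. Suppose that the condition fails on the compact set $K$. For each $n\ge1$ there are $x_n,y_n\in K$, with $\delta_n:=|x_n-y_n|\in(0,1)$ as small as we like, that do not lie in a connected subset of $X\cap B(y_n,\delta_n^{1/n})$. Put $r_n:=\delta_n^{1/n}/2$. In a compact space, components and quasi-components agree. So $X\cap\ol B(y_n,r_n)$ has a relatively open and closed subset $A_n$ that contains $y_n$ but not $x_n$.

Let $\chi:\R^d\to[0,1]$ be smooth, with $\chi(0)=1$ and support in $B(0,1)$. Put $f_n:=\chi((\cdot-y_n)/r_n)\mathbf 1_{A_n}$. Locally on $X$, the function $f_n$ equals either its first factor or $0$. Hence $f_n\in\cC^\infty(X)$. For each smooth curve $c$ in $X$ we have $|(f_n\circ c)^{(k)}|\le Cr_n^{-k}$ on compact intervals, with $C$ independent of $n$.

Choose the points inductively so that
\[
\delta_n\le\delta_{n-1}/25,\qquad\delta_n\sum_{j<n}\operatorname{Lip}(f_j|_K)\le\sqrt{\delta_n}/4 .
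\]
For each $k$ the series $\sum_n\sqrt{\delta_n}\,r_n^{-k}=2^k\sum_n\delta_n^{1/2-k/n}$ converges. So $f:=\sum_n\sqrt{\delta_n}f_n$ is arc-smooth. But $f(y_n)-f(x_n)\ge\sqrt{\delta_n}/2$, so $f$ is not Lipschitz on $K$.
\end{proof}

\begin{example}\label{ex:irr}
Let $X=\{0\le x\le1,\ x^{\sqrt2}\le y\le x^{\sqrt2}+x^2\}$. This set is simple, fat, polynomially locally connected, and definable in a polynomially bounded o-minimal structure. Smooth curves in $X$ are flat where they meet the origin \cite[Example 6.7]{R25}. We show that $\sqrt x\in\AS(X)$. Clearly $\sqrt x\notin\cC^\infty(X)$.

Let $(x(t),y(t))$ be a smooth curve in $X$, let $I$ be a compact interval, $j\ge1$ and $0<\delta<1$. We claim that $|x^{(j)}|\le Cx^{1-\delta}$ on $I\cap\{x>0\}$. Otherwise there are $t_n\in I$ with $x_n:=x(t_n)>0$ and $|x^{(j)}(t_n)|>nx_n^{1-\delta}$. Then $x_n\to0$. Fix $N\ge2j/\delta$ and define $\rho_n>0$ by
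\[
\max_{1\le i\le N}|x^{(i)}(t_n)|\rho_n^i=x_n.
\]
Then $\rho_n^j\le x_n^\delta$, so $\rho_n^{N+1}=o(x_n^2)$. By Taylor's formula, along a subsequence $x(t_n+\rho_n\tau)/x_n$ converges for all $\tau\in\R$ to a nonconstant polynomial $P(\tau)\ge0$. Hence $y(t_n+\rho_n\tau)/x_n^{\sqrt2}\to P(\tau)^{\sqrt2}$. The left side differs by $o(1)$ from a polynomial of degree at most $N$. So $P^{\sqrt2}$ is a polynomial, which its growth at infinity excludes.

By the claim, $x$ is flat on its zero set. By the claim and the chain rule, each derivative of $\sqrt x$ is $O(x^{1/4})$ on $I\cap\{x>0\}$. So $\sqrt{x(t)}$ is smooth by Lemma~\ref{l:flat}.
\end{example}

\section{Real analytic maps}\label{sec:an}

No quantitative connectedness is needed in this case.

\begin{theorem}\label{t:an}
If $X$ is locally UPC and arc-simple, then $\AN(X)=\cC^\om(X)$.
\end{theorem}

\begin{proof}
Let $f\in\AN(X)$. It is real analytic on $X^\circ$. We first show that for each bridge $\gamma$ there is a real analytic germ at $\gamma(0)$ that agrees with $f$ near $\gamma(t)$ for all small $t\ne0$.

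The function $F$ in the proof of Lemma~\ref{l:bridge} is now holomorphic near a closed polydisc of some radius $\rho\le1$. By \eqref{e:bridge} and that lemma, $\p^\beta f(\gamma(t))$ extends to a holomorphic function $\phi_\beta$ on $|t|\le\rho$. Cauchy's estimates and the maximum principle give $|\phi_\beta|\le C\beta!\,\rho^{-(n+1)|\beta|}$. Hence
\[
F_t(z):=\sum_\beta\phi_\beta(t)\frac{(z-\gamma(t))^\beta}{\beta!}
\]
is holomorphic in $(t,z)$ near $(0,\gamma(0))$. For small real $t\ne0$ we have $F_t=f$ near $\gamma(t)$. So $F_t$ is locally constant in such $t$, and therefore independent of $t$. Thus $F_0$ is the required germ.

Let $a\in X$, and apply this to the bridge $h_a(t^2)$. We obtain a real analytic function $\Phi_a$ on a ball $B(a,r)$ that agrees with $f$ near $h_a(t)$ for small $t>0$. The equality of germs $f=\Phi_a$ propagates along bridged paths in $B(a,r)$: inside $X^\circ$ by the identity theorem, and across a bridge by the first step. So $f=\Phi_a$ on $X^\circ\cap B(a,\delta_a)$ for some $\delta_a\le r$. By \eqref{e:lim} the same holds on $X\cap B(a,\delta_a)$.

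Suppose that $B(a,\delta_a/3)$ meets $B(b,\delta_b/3)$ and that $\delta_b\le\delta_a$. Then $B(b,\delta_b/3)\subseteq B(a,\delta_a)$. On this ball $\Phi_a=\Phi_b$, since both equal $f$ on its nonempty open intersection with $X^\circ$. So the functions $\Phi_a|_{B(a,\delta_a/3)}$ glue to a real analytic extension of $f$.
\end{proof}

\section{Ultradifferentiable maps}\label{sec:ultra}

\subsection{The loss of regularity}

\begin{theorem}\label{t:loss}
Let $X$ be locally UPC, with exponent $m$ on the compact set $K\subseteq X$. For each bounded set $\cF\subseteq\AU(X)$ there are $C,\xi$ such that
\begin{equation}\label{e:loss}
|\p^\beta f(x)|\le C\,k!\,w^{[\xi]}_{\lfloor2mk\rfloor},\qquad|\beta|=k,\ x\in K\cap X^\circ,\ f\in\cF.
\end{equation}
If $\om$ is robust and $X$ is also arc-simple and polynomially locally connected, then $\AU(X)=\EU(X)$, with the same bounded sets.
\end{theorem}

\begin{proof}
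Combine Propositions~\ref{p:unif} and~\ref{p:der}, and write $W=W^{[\xi]}$, $w=w^{[\xi]}$. Log-convexity gives $W_{k+i}W_{l-i}\le W_{k+l}$, and \eqref{e:W} gives $(l-i)!\le CW_{l-i}$. Hence, for $i\le l$,
\[
\frac{W_{k+i}}{i!}\le C2^l\frac{W_{k+l}}{l!}\le C2^{k+2l}\,k!\,w_{k+l}.
\]
Since $k+l-\lfloor2mk\rfloor\in\{1,2\}$, the estimate \eqref{e:loss} follows from \eqref{e:W}.

If $\om$ is robust, the right side of \eqref{e:loss} is at most $CW^{[\xi]}_{\lceil2m\rceil k}\le C'W^{[\xi']}_k$, by \eqref{e:rob}. Under the additional hypotheses, $f\in\cC^\infty(X)$ by Proposition~\ref{p:ext}. Applying the estimate on a compact neighborhood of $K$ in $X$ gives it on $K$. So $\cF$ is bounded in $\EU(X)$. The opposite inclusion is bounded by Lemma~\ref{l:comp}.
\end{proof}

For the Gevrey class $\mathcal G^s$, the bound \eqref{e:loss} equals $k!^{1+2m(s-1)}$ up to a factor $C^{k+1}$.

\subsection{The space $\AU(X)$ on H\"older sets}

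\begin{theorem}\label{t:hol}
Let $\om$ be almost concave, let $X$ be an $\alpha$-set, and put $N:=\lceil2/\alpha\rceil$. Then $f\in\AU(X)$ if and only if $f\in\cC^\infty(X)$ and for each compact $K\subseteq X$ there are $C,\xi$ such that
\[
|(f\circ q)^{(k)}(0)|\le CW_k^{[\xi]}
\]
for all $k$ and all polynomial curves $q:[-1,1]\to K$ of degree at most $N$.
\end{theorem}

\begin{proof}
The condition is necessary by Propositions~\ref{p:unif} and~\ref{p:ext}. Conversely, let $c$ be an $\EU$ curve in $X$. Let $t_0$ range over a compact interval so short that \eqref{e:cusp} holds, with fixed $V,e,M,s_0$, at $c(t_0+t)$ for all small $t$. Write the Taylor series of $c$ at $t_0$ as $P(t)+t^N\rho(t)$, with $\deg P<N$. The series $t\rho(t)$ form an $\om$-bounded family, by \eqref{e:W}.

For $(t,u,z)\in\R\times\R\times\C^d$ put $r^2:=t^2+u^2+|z|^2$ and
\[
\Psi(t,u,z):=P(t)+t^{N-1}(z+\ol z)+Ar^2e .
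\]
If the constant $A$ is large and $r$ is small, then
\[
|\Psi-c(t_0+t)-Ar^2e|\le Cr^N\le M(Ar^2)^{1/\alpha}.
\]
So the maps $\Psi$ send a fixed ball into a compact subset of $X$, and they have degree at most $N$. By the hypothesis and \eqref{e:pol}, the Taylor series of $f\circ\Psi$ at $0$ form an $\om$-bounded family.

Regard these as series in the independent variables $t,u,z,\ol z$, and substitute
\[
u=it,\qquad z=t\rho(t),\qquad\ol z=0.
\]
Then $r^2$ becomes $0$ and $\Psi$ becomes $P(t)+t^N\rho(t)$. Since $f\in\cC^\infty(X)$, the chain rule shows that the result is the Taylor series of $f\circ c$ at $t_0$. By Lemma~\ref{l:comp} these series are $\om$-bounded. Thus $f\circ c\in\EU(\R)$.
\end{proof}

The next lemma serves to verify this criterion.

\begin{lemma}\label{l:bern}
\begin{enumerate}
\item Let $x$ range over a bounded family of polynomials that are nonnegative on $[-1,1]$. For complex $|\tau|\le1$, the number $x(\tau)$ has a square root $z$ with $|z-\sqrt{x(0)}|\le C|\tau|$.
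\item Given $C,\xi>0$ there are $C',\xi'$ with the following property. If $n>0$ and $u$ is entire with $|u(\tau)|\le e^{Cn|\tau|}$ for $|\tau|\le1$, then $e^{-\om(n)/\xi}|u^{(j)}(0)|\le C'W_j^{[\xi']}$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $a:=\sqrt{x(0)}$. Evaluating $0\le x(t)\le a^2+x'(0)t+Ct^2$ at $t=\pm\ep a$ gives Glaeser's inequality $|x'(0)|\le Ca$; for $a=0$ it is clear. So $|x(\tau)-a^2|\le C(a|\tau|+|\tau|^2)$. Choose the root with $\operatorname{Re}z\ge0$ and put $\delta:=|z-a|$. Then $|z+a|\ge\max\{a,\delta\}$. If $\delta>|\tau|$, we obtain $\delta\max\{a,\delta\}\le2C|\tau|\max\{a,\delta\}$, and so $\delta\le2C|\tau|$.

(2) For $j\ge1$, Cauchy's estimate on the circle of radius $\min\{1,j/n\}$ gives $|u^{(j)}(0)|\le e^{Cj}\max\{n^j,j!\}$. Now use the definition of $W^{[\xi]}$ and \eqref{e:W}.
\end{proof}

\begin{corollary}\label{c:half}
Let $\om$ be almost concave. Then $f\in\AU([0,\infty))$ if and only if $t\mapsto f(t^2)$ belongs to $\EU(\R)$.
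\end{corollary}

\begin{proof}
Necessity is clear. For sufficiency we may multiply $f(t^2)$ by an even cutoff function, since the assertion is local. By Fourier inversion and \eqref{e:dual},
\[
f(x)=\int_0^\infty a(n)\cos(n\sqrt x)\,dn,\qquad|a(n)|\le Ce^{-2\om(n)/\xi},
\]
for some $\xi$. All derivatives of the entire function $\cos\sqrt x$ are bounded on $[0,\infty)$, so $f\in\cC^\infty([0,\infty))$. For the curves $q$ in Theorem~\ref{t:hol}, Lemma~\ref{l:bern}(1) gives $|\cos(n\sqrt{q(\tau)})|\le e^{Cn|\tau|}$. Apply Lemma~\ref{l:bern}(2) and integrate against $e^{-\om(n)/\xi}\,dn$.
\end{proof}

\subsection{The loss is optimal}

\begin{theorem}\label{t:opt}
Let $\om$ be almost concave and $m\ge1$ real. On the $\frac1m$-set $X=\{0\le x\le1,\ |y|\le x^m\}$ there is $f\in\AU(X)$ such that, for some $\ep>0$,
\[
\p_y^kf(0)\ge\ep^k\,k!\,w^{[1]}_{\lfloor2mk\rfloor}\qquad(k\ge1).
\]
\end{theorem}

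\begin{proof}
The entire function $S(u):=\sin\sqrt u/\sqrt u$ satisfies $|S(z^2)|\le2e^{|\operatorname{Im}z|}/(1+|z|)$. Let $N=\lceil2m\rceil$, and for $R>0$ put
\[
P_R(x,y):=R^{2m}\,y\,S(R^2x)^N.
\]
Let $q=(x,y):[-1,1]\to X$ be polynomial of degree at most $N$, and put $a=\sqrt{x(0)}$. By Lemma~\ref{l:bern}(1), $|y|\le(a+Cr)^{2m}$ on $[-r,r]$ for $r\le1$. Since $\deg y\le N$, it follows that $|y(\tau)|\le C(a+C|\tau|)^{2m}$ for complex $|\tau|\le1$. For the root $z$ of $x(\tau)$ given by that lemma,
\[
R(a+C|\tau|)\le(1+R|z|)e^{2CR|\tau|},\qquad|S(R^2z^2)|\le\frac{2e^{CR|\tau|}}{1+R|z|}.
\]
As $N\ge2m$, there are constants $A,C$, independent of $q$ and $R$, with
\begin{equation}\label{e:PR}
|P_R(q(\tau))|\le Ae^{CR|\tau|}\qquad(|\tau|\le1).
\end{equation}
In particular $|P_R|\le A$ on $X$.

Let $n_k\ge1$ maximize $t^{\lfloor2mk\rfloor}e^{-\om(t)}$, and define
\[
f:=\sum_{k\ge1}2^{-k}e^{-\om(n_k)}\big(P_{n_k/k}/A\big)^k .
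\]
The derivatives of $S$ are bounded on $[0,\infty)$. So on $X$ the derivatives of a fixed order of $(P_{n_k/k}/A)^k$ are bounded by a polynomial in $k$ and $n_k$. The series therefore converges uniformly on $X$ with all derivatives. Hence $f\in\AS(X)=\cC^\infty(X)$, and it may be differentiated termwise.

By \eqref{e:PR} and Lemma~\ref{l:bern}(2) with $n=n_k$, the function $f$ satisfies the criterion of Theorem~\ref{t:hol}. Finally,
\[
\p_y^kf(0)=k!\,(2A)^{-k}(n_k/k)^{2mk}e^{-\om(n_k)}\ge k!\,(2A)^{-k}k^{-2mk}W^{[1]}_{\lfloor2mk\rfloor},
\]
and $\lfloor2mk\rfloor!\ge k^{2mk-1}e^{-2mk}$.
\end{proof}

\subsection{Robustness is necessary}

\begin{theorem}\label{t:nec}
Let $X\ne\R^d$ be nonempty, closed and fat. If $\AU(X)=\EU(X)$, then $\om$ is robust.
\end{theorem}

\begin{proof}
\emph{Step 1: $\om$ is almost concave.} This is a one-variable form of a result of \cite{FG}. Let $F,u\in\EU(\R)$ with $u$ bounded. Take $b\in X^\circ$ and a small $\ep>0$. Composing $F((x_1-b_1)/\ep)\in\EU(X)$ with the curve $b+\ep ue_1$ shows that $F\circ u\in\EU(\R)$.

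The function $z(t):=\sum_{n\ge1}e^{-\om(n)}e^{int}$ is of class $\EU$. Put $A:=1+z(0)$. Taking $u=|A-z|^2$, and $F(s)=1/s$ near the range of $u$, we see that $1/(A-z)=\sum_jA^{-j-1}z^j$ is of class $\EU$. Its Fourier coefficient of index $jn$ is at least $A^{-j-1}e^{-j\om(n)}$. By \eqref{e:dual} it is at most $Ce^{-\om(jn)/\xi}$ for some $C,\xi$. Thus $\om(jn)\le Cj(\om(n)+1)$ for all integers $j,n\ge1$. Together with $\om(2t)=O(\om(t))$, this proves the claim.

\emph{Step 2: there are $C_0\ge1$ and $T_0$ with}
\begin{equation}\label{e:key}
\om(T)\le C_0\,\om\big(\sqrt{T\om(T)}\big)\qquad(T\ge T_0).
\end{equation}
Take $b\notin X$ and a point $a\in X$ nearest to $b$. The function $g(x):=|x-b|-|a-b|$ is real analytic near $X$ and nonnegative on $X$. By Corollary~\ref{c:half},
\[
F(x):=\sum_{n\ge1}e^{-\om(n)}\cos(n\sqrt x)
\]
belongs to $\AU([0,\infty))$. Hence $f:=F\circ g\in\AU(X)=\EU(X)$. Since $X$ is fat, the derivatives of $f$ at $a$ are given by the chain rule. In particular $d_v^kf(a)=F^{(k)}(0)$ for $v=(a-b)/|a-b|$. So there are $C,\xi$ such that, for all integers $k,n\ge1$,
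\begin{equation}\label{e:kn}
\Big(\frac{n^2}{2k}\Big)^ke^{-\om(n)}\le\frac{k!}{(2k)!}\,n^{2k}e^{-\om(n)}\le|F^{(k)}(0)|\le CW_k^{[\xi]}.
\end{equation}

Let $T$ be large. By \eqref{e:dual} there is $k$ with $T^k/W^{[\xi]}_k\ge T^{-1}e^{\om(T)/\xi}>1$. Then $k\ge1$. Since $W_k^{[\xi]}\ge(eT)^ke^{-\om(eT)/\xi}$, we also have $k\le\om(eT)/\xi\le C\om(T)$. With $n:=\lceil\sqrt{2kT}\rceil$, inequality \eqref{e:kn} gives
\[
\om(T)/\xi-\log T\le\om(n)+C.
\]
As $n\le C\sqrt{T\om(T)}$ and $\log T=o(\om(T))$, we obtain \eqref{e:key}.

\emph{Step 3: $\om$ is robust.} Put $T':=\sqrt{T\om(T)}$ and $\psi(T):=T/(C_0^2\om(T))$. Since $\om(T)=o(T)$, we may enlarge $T_0$ so that $4\le\psi(T)\le T$ for $T\ge T_0$. For such $T$ we have $T'\le T/2$, and \eqref{e:key} gives $\psi(T')\le\sqrt{\psi(T)}$.

Starting at $T\ge T_0$, iterate $T\mapsto T'$, and let $J$ be the number of steps needed to get below $T_0$. Then $4\le T^{2^{1-J}}$, so $2^{J-1}\le\log T$. Consequently
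\[
\om(T)\le C_0^J\om(T_0)=O\big((\log T)^{\log_2C_0}\big).
\]
Hence $T'\le T^{2/3}$ for large $T$. Applying \eqref{e:key} twice gives $\om(T)\le C_0^2\,\om(T^{1/2})$.
\end{proof}

Together with Theorem~\ref{t:loss} this yields:

\begin{corollary}\label{c:iff}
Let $X\ne\R^d$ be locally UPC, arc-simple and polynomially locally connected; for instance, a H\"older set or a simple fat closed subanalytic set. Then $\AU(X)=\EU(X)$ if and only if $\om$ is robust.
\end{corollary}

\section{Subanalytic sets}\label{sec:sub}

Let $X$ be closed, fat and subanalytic. In this section $\cS$ is either $\cC^\infty$ or $\EU$ with $\om$ robust, and $\mathcal{AS}(X)$ is the corresponding space $\AS(X)$ or $\AU(X)$. By Theorem~\ref{t:nec}, other weights need not be considered when $X\ne\R^d$.

A \emph{splitting} consists of an open ball $B$ and a partition of $X^\circ\cap B$ into two open sets $\Om_+$ and $\Om_-$. Its \emph{contact set} is $\Sigma:=B\cap\ol\Om_+\cap\ol\Om_-$. A \emph{crossing curve} is an $\cS$ curve $c$ in $X$ with $c(0)\in\Sigma$ and $c(\pm t)\in\ol\Om_\pm$ for small $t\ge0$. Constant curves in $\Sigma$ are crossing curves.

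\begin{theorem}\label{t:sub}
The following are equivalent.
\begin{enumerate}
\item $\mathcal{AS}(X)=\cS(X)$.
\item For every splitting, each $g\in\cS(B)$ such that $g\circ c$ is flat at $0$ for all crossing curves $c$ is flat on $\Sigma$.
\end{enumerate}
They hold if $X$ is arc-simple. If $X$ is semianalytic, they hold only if $X$ is arc-simple.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Suppose that $g$ is flat along all crossing curves, but not flat at $a\in\Sigma$. After multiplying by a cutoff function, we may assume that $g$ has compact support in $B$. Note that $g=0$ on $\Sigma$. Put $f:=g$ on $\ol\Om_+$ and $f:=0$ on the rest of $X$. The derivatives of $f$ have different limits at $a$ from $\Om_+$ and from $\Om_-$, so $f\notin\cC^\infty(X)$.

Let $c$ be an $\cS$ curve in $X$, let $u:=g\circ c$, and let $Z$ be the closed set where $u$ is flat. If $t_0\notin Z$, then $c(t_0)\in B$ and $u\ne0$ on a punctured neighborhood of $t_0$. So $c$ maps each half of it into one of the sets $\ol\Om_\pm\setminus\Sigma$. Both halves go into the same set, for otherwise $c(t_0+t)$ or $c(t_0-t)$ would be a crossing curve. Thus, off $Z$, the function $f\circ c$ is locally equal to $u$ or to $0$. By Lemma~\ref{l:flat} it is smooth, with $|(f\circ c)^{(k)}|\le|u^{(k)}|$. Hence $f\in\mathcal{AS}(X)$, contrary to (1).

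(2)$\Rightarrow$(1). Let $f\in\mathcal{AS}(X)$. By Proposition~\ref{p:der}, respectively \eqref{e:loss} and \eqref{e:rob}, $f$ satisfies the estimates of the class $\cS$ on bounded subsets of $X^\circ$. By Proposition~\ref{p:ext}(2), it suffices to show that its derivatives have limits at each $a\in X$.

By Kurdyka's theorem \cite{Ku}, $X^\circ\cap B(a,1)$ is a finite union of subanalytic sets $\Lambda_i$ such that any $x,y\in\Lambda_i$ are joined in $\Lambda_i$ by a path of length at most $C|x-y|$. Taylor's formula along these paths shows that $f$ induces a Whitney jet of class $\cS$ on $\ol\Lambda_i$. This jet extends to some $f_i\in\cS(\R^d)$. For $\cC^\infty$ this is \cite{Wh}. For $\EU$ it is the theorem of \cite{BBMT} that Whitney jets on compact sets extend if the weight is strong, which robust weights are \cite[Lemma 5.4]{R26}. By the curve selection lemma, each point of $\ol\Lambda_i$ is the endpoint of a real analytic arc $\gamma(t)\in\Lambda_i$, $t>0$. Continuity of $f(\gamma(t^2))$ gives $f=f_i$ on $\ol\Lambda_i$.

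Let $I:=\{i:a\in\ol\Lambda_i\}$. If the $f_i$, $i\in I$, all have the same Taylor series at $a$, we are done. Otherwise let $I_+$ consist of the indices that give one of these series, and put $I_-:=I\setminus I_+$. Choose a ball $B\subseteq B(a,1)$ about $a$ that meets $\ol\Lambda_i$ only for $i\in I$. Take it so small that, for $i\in I_+$ and $j\in I_-$, the function $f_i-f_j$ is nowhere flat on $B$. Then no point of $X^\circ\cap B$ lies in both $\ol\Lambda_i$ and $\ol\Lambda_j$. So the sets $\Om_\pm:=B\cap\bigcup_{i\in I_\pm}\Lambda_i$ form a splitting, with $a\in\Sigma$. The function
\[
g:=\prod_{i\in I_+,\,j\in I_-}(f_i-f_j)
\]
is not flat at $a$.

If $c$ is a crossing curve, there are $i\in I_+$ and $j\in I_-$ such that both $c^{-1}(\ol\Lambda_i)$ and $c^{-1}(\ol\Lambda_j)$ accumulate at $0$. So $f_i\circ c$, $f\circ c$ and $f_j\circ c$ have the same Taylor series at $0$. Thus $g\circ c$ is flat at $0$, contrary to (2).

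If $X$ is arc-simple, (1) holds by Theorems~\ref{t:sm} and~\ref{t:loss}.

Finally, let $X$ be semianalytic, and suppose that arc-simplicity fails at $a$. On a small ball $B$ about $a$ there is a Lipschitz real analytic function $g\not\equiv0$ that vanishes on $\p X\cap B$: take the product of the nonzero functions in a local description of $X$. Call two points of $X^\circ\cap B$ equivalent if a bridged path in $B$ joins them. The classes are unions of components, so they are open and finite in number. If $B$ is small, at least two of them have $a$ in their closure. Let $\Om_+$ be one of these, and let $\Om_-$ be the union of all other classes.

Suppose that $g\circ c$ has finite order $n$ at $0$ for some crossing curve $c$. Then, for some $\ep>0$ and all small $t\ne0$, the ball $B(c(t),2\ep|t|^n)$ contains no zero of $g$. So it does not meet $\p X$, and it lies in $\Om_\pm$ for $\pm t>0$. Hence $T_0^nc$ is a bridge from $\Om_-$ to $\Om_+$, which is impossible. As $g$ is not flat at $a$, condition (2) fails.
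\end{proof}

The last assertion of the theorem does not extend to subanalytic sets. The following example is modeled on Osgood's classical one.

\begin{example}
Let $\Delta_+\subseteq\R^2$ be the closed triangle with vertices $0,(1,0),(2,1)$, and $\Delta_-$ the one with vertices $0,(0,1),(1,2)$. Put
\[
X_\pm:=\big\{u\cdot(1,v,e^v+y_1,e^{v^2}+y_2):0\le\pm u\le1,\ 0\le v\le1,\ y\in\Delta_\pm\big\}\subseteq\R^4.
\]
These compact subanalytic sets are simple and fat, and they meet only at $0$. Let $X:=X_+\cup X_-$.

Along a bridge from $X_-^\circ$ to $X_+^\circ$, the coordinates $v$ and $y$ would be bounded and meromorphic in $t$, hence analytic, with $y\not\equiv0$. The leading coefficient of $y$ would lie in $\R\Delta_+\cap\R\Delta_-=\{0\}$. So $X$ is not arc-simple.

Nevertheless $\mathcal{AS}(X)=\cS(X)$. Indeed, each $f\in\mathcal{AS}(X)$ agrees on $X_\pm$ with a smooth function $F_\pm$. Testing $f$ on the lines $y=0$, $v=\mathrm{const}$, shows that each homogeneous term of the Taylor series of $F_+-F_-$ at $0$ vanishes at $(1,v,e^v,e^{v^2})$ for all $v\in[0,1]$. The functions $v,e^v,e^{v^2}$ are algebraically independent, so $F_+-F_-$ is flat at $0$. Now Proposition~\ref{p:ext}(2) applies, together with \eqref{e:loss} and \eqref{e:rob} in the ultradifferentiable case.
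\end{example}

\section{The vector valued case and exponential laws}\label{sec:exp}

Let $E$ be a convenient vector space \cite{KM}. For each of our scalar function spaces, the $E$-valued version consists of the maps $f:X\to E$ such that $\ell\circ f$ lies in the scalar space for every continuous linear functional $\ell$. It carries the initial structure with respect to the maps $f\mapsto\ell\circ f$.

\begin{theorem}\label{t:exp}
Let $X$, $X_1$, $X_2$ be locally UPC, arc-simple and polynomially locally connected. Let $\cS$ be $\cC^\infty$, $\cC^\om$, or $\EU$ with $\om$ robust, and let $\mathcal{AS}$ be the corresponding class $\AS$, $\AN$ or $\AU$. Then there are bornological isomorphisms
\begin{align*}
\mathcal{AS}(X,E)&=\cS(X,E),\\
\mathcal{AS}(X_1,\mathcal{AS}(X_2,E))&\cong\mathcal{AS}(X_1\times X_2,E),\\
\cS(X_1,\cS(X_2,E))&\cong\cS(X_1\times X_2,E).
\end{align*}
\end{theorem}

\begin{proof}
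Let first $E=\R$. For $\EU$ the first isomorphism is Theorem~\ref{t:loss}. For $\cC^\infty$ and $\cC^\om$, the two sides agree as sets by Theorems~\ref{t:sm} and~\ref{t:an}. For every closed $X$, both sides satisfy the uniform boundedness principle for point evaluations \cite[Lemmas 3.1, 3.3, 4.1 and 4.2]{R26}. That is, a linear map into them from a convenient vector space is bounded once its composites with the point evaluations are. So the identity is bounded in both directions. The case of general $E$ follows by composing with linear functionals.

The exponential laws are deduced from the first isomorphism in \cite[Theorems 3.10, 4.9 and 5.18]{R26}. Those proofs use the hypotheses on the sets only through that isomorphism, applied to $X_1$, $X_2$, $X_1\times X_2$ and $\R\times X_i$. By Lemma~\ref{l:prod}, all these sets satisfy the present hypotheses.
\end{proof}

\end{document}
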